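# Normalisation and adequacy for the guarded λ-calculus by counting steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clouston, Bizjak, Grathwohl and Birkedal proved that the guarded λ-calculus is normalising and that its semantics in the topos of trees is adequate. They used a step-indexed logical relation, defined by a three-level lexicographic induction. We prove both results without a logical relation. We add a natural-number counter to the existing semantics and check that each reduction step lowers it by one. This single check gives soundness, normalisation, adequacy and the exact length of every evaluation. The relational clause of the original theorem is derived afterwards.

## 1. Introduction

The guarded λ-calculus gλ of [1] has guarded recursive types, including ones with negative occurrences, a modality ▶ ("later") and a modality ■ ("constant"). Write ⟦–⟧ for its semantics in the topos of trees, and ↦ for call-by-name reduction. Its main metatheorem is the following [1, Theorem 2.17 and Corollary 2.19].

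**Theorem 1 (Clouston, Bizjak, Grathwohl, Birkedal).**

- **Normalisation.** Every closed typed term reduces to a value.
- **Adequacy.** If ⊢ t : **N** and ⟦t⟧ᵢ = n, then t ↦\* succⁿ zero. Consequently, terms with equal denotations are contextually equivalent.
- **Relational clause.** Every closed typed term satisfies ⟦t⟧ᵢ Rᵢ t for all i, where R is the logical relation recalled in §4.

The relational clause is the invariant of the original proof. In [1] it is used only to obtain the other two.

**Previous proofs.** The proof in [1] is the simplest I know of for this calculus. It introduces two measures on types, box depth and unguarded size, and defines R by induction on (box depth, step index, unguarded size). It then proves three closure properties of R and a fundamental lemma. Soundness is proved separately.

Results for neighbouring calculi also use reducibility or logical relations. Examples are the normalisation theorems of Abel and Vezzosi [2] and of Bahr, Grathwohl and Møgelberg [3], and the step-indexed canonicity proof of Schaefer, He and New [4].

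**What is new.** We define a natural number c(t) compositionally and prove the following sharper statement.

**Theorem 2.** *Every closed typed term t reduces to a value v in exactly c(t) steps, and ⟦t⟧ = ⟦v⟧.*

The proof, in §3, is the soundness check carried out with a counter, followed by a routine progress lemma. It has no type-indexed relation or predicate, no measures on types, no induction on step indices and no fundamental lemma. Normalisation and adequacy follow at once.

The relational clause cannot be stated without R, so R returns in §4. There Theorem 2 removes all reduction sequences from the clause, and a standard structural induction finishes it. Nothing else depends on §4.

We use no lemma of [1]. We do use the interpretation of types, which Theorem 1 presupposes; Appendix A gives a short construction of it.

**Credit.** Proving termination by interpreting terms as functionals that bound or count reductions goes back to Gandy [5] and de Vrijer [6]. Pairing values with costs is standard in cost semantics, for example in [7, 8], where the link with evaluation is proved by a logical relation. Møgelberg and Paviotti [9] count steps using ▶ itself, which permits infinite counts.

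The observation here is that the counter can lie in the *constant* object of natural numbers, and that the counted types are again types of gλ. So the existing model already supplies a finite count for every program.

## 2. The calculus and its model

This section recalls the definitions of [1].

### Syntax

The types are

A ::= α | **N** | **1** | **0** | A×A | A+A | A→A | μα.A | ▶A | ■A.

In μα.A every occurrence of α must lie under a ▶. In ■A the type A must be closed. Terms have closed types. A closed type is *constant* if each ▶ in it lies under a ■.

The terms are those of the simply typed λ-calculus with zero, succ, unit ⟨⟩, pairs, projections π_d, injections in_d, case, abort, and iso-recursive fold and unfold, together with the following.

- next t : ▶A, if t : A.
- t ⊛ u : ▶B, if t : ▶(A→B) and u : ▶A.
- unbox t : A, if t : ■A.
- Three forms with an explicit substitution σ = [x₁←t₁, …, xₙ←tₙ]. Suppose that x₁:A₁, …, xₙ:Aₙ ⊢ t : B, that every A_l is constant, and that Γ ⊢ t_l : A_l. Then, in context Γ:
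  - box σ.t : ■B;
  - prev σ.t : A, if B = ▶A;
  - box⁺ σ.t : ■B₁+■B₂, if B = B₁+B₂.

Substitution into σ.t acts only on the t_l. We write tσ for t[t₁/x₁, …, tₙ/xₙ], and omit σ when it is empty.

The *values* are succⁿ zero, ⟨⟩, ⟨t,u⟩, in_d t, λx.t, fold t, next t and box σ.t. The reduction rules, on closed terms, are

1. π_d⟨t₁,t₂⟩ ↦ t_d
2. case in_d t of x₁.u₁; x₂.u₂ ↦ u_d[t/x_d]
3. (λx.t) u ↦ t[u/x]
4. unfold fold t ↦ t
5. next t ⊛ next u ↦ next (t u)
6. unbox (box σ.t) ↦ tσ
7. prev next t ↦ t
8. box⁺ in_d t ↦ in_d box t
9. prev σ.t ↦ prev (tσ) and box⁺ σ.t ↦ box⁺ (tσ), for σ nonempty.

They may be applied inside the evaluation contexts

E ::= · | succ E | π_d E | case E of x₁.u₁; x₂.u₂ | E u | unfold E | E ⊛ u | v ⊛ E | unbox E | prev E | box⁺ E.

As usual when interpreting typed terms, we regard a term as carrying its typing derivation. Substitution preserves typing, and hence so does each rule.

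### The topos of trees

An object of the topos of trees 𝒮 is a sequence of sets and restriction maps X₁ ← X₂ ← ⋯. Morphisms are natural transformations. Products and sums are pointwise. Stage i of the exponential X⇒Y consists of the compatible tuples (f_j : X_j → Y_j) for j ≤ i. We use the simply typed λ-calculus with products and sums as notation for morphisms.

Let ΔZ be the sequence Z ← Z ← ⋯ with identity restrictions. Let GX be the set of *global elements* of X, that is, compatible sequences (g₁, g₂, …). Put

▶X = (1 ← X₁ ← X₂ ← ⋯),  ■X = ΔGX.

The natural map next : X → ▶X is given by restriction, and ε : ■X → X by εᵢ(g) = gᵢ. The following facts are immediate from the definitions.

- ▶ preserves products, and G preserves finite products and finite sums.
- Every global element of ▶X is next e for a unique e ∈ GX.
- GΔZ = Z. We therefore identify G■X with GX, and ε acts as the identity on global elements.
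- Call K *constant* if its restrictions are bijections. Each element of Kᵢ then lies on a unique global element, so morphisms K → Y correspond exactly to functions GK → GY. In particular, each f : K → X gives a morphism f^♯ : K → ■X that acts on global elements as f does.

The interpretation of closed types sends **N**, **1**, **0** to Δℕ, 1, 0, and sends ×, +, →, ▶, ■ to the operations above. It comes with isomorphisms

h : ⟦μα.A⟧ ≅ ⟦A[μα.A/α]⟧.

We use nothing else about it.

Constant types denote constant objects, by induction on the type. Indeed Δℕ, 1, 0 and ■X are constant, and constant objects are closed under ×, + and ⇒. If μα.A is constant, an occurrence of α in A would lie under a ▶ and hence under a ■, which is forbidden. So μα.A unfolds to the smaller constant type A.

The interpretation of terms is recalled in the next section, as a special case of the counting one.

## 3. The proof

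### Counted types

Insert a counter before each component of a type. Write A• = **N** × A°, where A° = A for variables, **N**, **1** and **0**, and

(A ⋆ B)° = A• ⋆ B• for ⋆ ∈ {×, +, →},

(▶A)° = ▶(A•),  (■A)° = ■(A•),  (μα.A)° = μα.(A•).

This translation preserves guardedness, closedness and constancy, and (A[B/α])° = A°[B°/α]. Put M = ℕ, V(A) = ⟦A°⟧ and C(A) = ⟦A•⟧. Then V agrees with ⟦–⟧ on **N**, **1** and **0**, and

C(A) = ΔM × V(A),

V(A×B) = C(A)×C(B),  V(A+B) = C(A)+C(B),  V(A→B) = C(A)⇒C(B),

V(▶A) = ▶C(A),  V(■A) = ■C(A),  h : V(μα.A) ≅ C(A[μα.A/α]).

Moreover C(A) is constant whenever A is.

All of this also holds for the trivial monoid M = {0}, if we put C(A) = V(A) = ⟦A⟧ and identify (0,a) with a. **We treat both choices of M together.** In the trivial monoid every cost, including 1, is read as 0.

### Counted terms

Adding a cost is written k ⊕ (m,a) = (k+m, a). Define three morphisms:

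| Morphism | Definition |
|---|---|
| app : C(A→B) × C(A) → C(B) | app((m,f), e) = (m+1) ⊕ f(e) |
| P : ■C(▶A) → C(A) | P(m, next e) = (m+1) ⊕ e |
| Q : ■C(B₁+B₂) → C(■B₁+■B₂) | Q(m, in_d e) = (m+1, in_d (0,e)) |

The domains of P and Q are constant, so it suffices to define them on global elements, as we have done.

A term Γ ⊢ t : A is interpreted by an expression ⟪t⟫ of type C(A), with a variable x : C(B) for each x : B in Γ. For an explicit substitution put

⟪σ.t⟫ = ⟪t⟫^♯(⟪t₁⟫, …, ⟪tₙ⟫).

Here ⟪t⟫ is regarded as a morphism out of the constant object C(A₁)×⋯×C(Aₙ). Let [σ] be 0 if σ is empty and 1 otherwise. In the following table, ⟪t⟫ = (m,a) and ⟪u⟫ = (n,b).

| Term | Interpretation | Term | Interpretation |
|---|---|---|---|
| x | x | abort t | abort a |
| zero | (0, 0) | π_d t | (m+1) ⊕ π_d a |
| succ t | (m, a+1) | case t of x₁.u₁; x₂.u₂ | (m+1) ⊕ case a of x₁.⟪u₁⟫; x₂.⟪u₂⟫ |
| ⟨⟩ | (0, ∗) | t u | app(⟪t⟫, ⟪u⟫) |
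| ⟨t,u⟩ | (0, (⟪t⟫,⟪u⟫)) | unfold t | (m+1) ⊕ h(a) |
| in_d t | (0, in_d ⟪t⟫) | t ⊛ u | (m+n+1, (▶app)(a,b)) |
| λx.t | (0, λx.⟪t⟫) | unbox t | (m+1) ⊕ ε(a) |
| fold t | (0, h⁻¹⟪t⟫) | prev σ.t | [σ] ⊕ P⟪σ.t⟫ |
| next t | (0, next ⟪t⟫) | box⁺ σ.t | [σ] ⊕ Q⟪σ.t⟫ |
| box σ.t | (0, ⟪σ.t⟫) | | |

For M = {0} the counters disappear, and the table is the definition of ⟦t⟧ in [1, Definition 2.7], written without stage indices.

For M = ℕ, a closed term denotes an element of GC(A) = ℕ × GV(A). **Define c(t) to be its first component.**

Each clause applies fixed morphisms and λ-calculus constructs to the interpretations of subterms. In ⟪σ.t⟫ the morphism ⟪t⟫^♯ is fixed, just as substitution does not enter the body of σ.t. Hence the interpretation commutes with substitution:

⟪t[u/x]⟫ = ⟪t⟫[⟪u⟫/x].  (S1)

Since f^♯ acts on global elements as f does, it follows that

⟪σ.t⟫ = ⟪tσ⟫ as global elements, whenever σ.t is closed.  (S2)

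### Each step costs one

**Lemma 3.** *If t is closed and typed and t ↦ t′, then ⟪t⟫ = 1 ⊕ ⟪t′⟫.*

*Proof.* Compute the left side of each rule, using (S1) and (S2).

1. ⟪π_d⟨t₁,t₂⟩⟫ = 1 ⊕ ⟪t_d⟫.
2. ⟪case in_d t of x₁.u₁; x₂.u₂⟫ = 1 ⊕ ⟪u_d⟫[⟪t⟫/x_d] = 1 ⊕ ⟪u_d[t/x_d]⟫.
3. ⟪(λx.t) u⟫ = 1 ⊕ ⟪t⟫[⟪u⟫/x] = 1 ⊕ ⟪t[u/x]⟫.
4. ⟪unfold fold t⟫ = 1 ⊕ h(h⁻¹⟪t⟫) = 1 ⊕ ⟪t⟫.
5. ⟪next t ⊛ next u⟫ = (1, next app(⟪t⟫,⟪u⟫)) = 1 ⊕ ⟪next (t u)⟫, by naturality of next.
6. ⟪unbox (box σ.t)⟫ = 1 ⊕ ε⟪σ.t⟫ = 1 ⊕ ⟪tσ⟫.
7. ⟪prev next t⟫ = P(0, next ⟪t⟫) = 1 ⊕ ⟪t⟫.
8. ⟪box⁺ in_d t⟫ = Q(0, in_d ⟪t⟫) = (1, in_d (0,⟪t⟫)) = 1 ⊕ ⟪in_d box t⟫.
9. For σ nonempty, ⟪prev σ.t⟫ = 1 ⊕ P⟪tσ⟫ = 1 ⊕ ⟪prev (tσ)⟫. The same holds for box⁺, with Q in place of P.

In each of the ten ways of extending an evaluation context, the cost of the term in the hole is added once to the cost of the result and is used nowhere else. So ⟪t⟫ = 1 ⊕ ⟪t′⟫ implies ⟪E[t]⟫ = 1 ⊕ ⟪E[t′]⟫. ∎

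**Lemma 4.** *A closed typed term is a value or can take a step.*

*Proof.* Use induction on the term. It is not abort t, since then ⟪t⟫ would belong to GC(**0**) = ∅. If it is prev σ.t or box⁺ σ.t with σ nonempty, rule 9 applies.

Any other non-value has a closed immediate subterm in evaluation position. For ⊛ there are two, taken from left to right. If such a subterm steps, so does the whole term. Otherwise these subterms are values, and their types determine their forms. The term is then a numeral or a redex of one of the rules 1–8. ∎

**Proof of Theorem 2.** Take M = ℕ. By Lemma 3, each step lowers the natural number c by exactly one, so evaluation stops. By Lemma 4 it stops at a value v. The table gives c(v) = 0, so there were c(t) steps. Now take M = {0}. Lemma 3 gives ⟦t⟧ = ⟦v⟧. ∎

**Proof of normalisation and adequacy.** Normalisation is part of Theorem 2. If ⊢ t : **N**, its value is some succᵏ zero, and ⟦t⟧ᵢ = ⟦succᵏ zero⟧ᵢ = k. So ⟦t⟧ᵢ = n forces k = n.

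Finally, suppose that ⟦t⟧ = ⟦u⟧, where t and u may be open. Let D[–] be a closing context of type **N**. The semantics is compositional, so ⟦D[t]⟧ = ⟦D[u]⟧. Hence D[t] and D[u] reduce to the same numeral, which is contextual equivalence. ∎

## 4. The relational clause

We now derive the remaining clause of Theorem 1. Only the ordinary semantics ⟦–⟧ is used.

The middle column of the table below recalls the relation a Rᵢ t between a ∈ ⟦A⟧ᵢ and closed terms t : A. The right column defines its semantic counterpart. There p and q range over *definable* global elements, meaning denotations of closed terms. Both relations are empty at **0**.

| Type | a Rᵢ t: t reduces to a value v such that | a ∼ᵢ p |
|---|---|---|
| **N** | v = succᵃ zero | a = pᵢ |
| **1** | v = ⟨⟩ | always |
| × | v = ⟨t₁,t₂⟩, and π_d a Rᵢ t_d for d = 1,2 | π_d a ∼ᵢ π_d p for d = 1,2 |
| + | v = in_d u, a = in_d b, and b Rᵢ u | p = in_d q, a = in_d b, and b ∼ᵢ q |
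| → | v = λx.s, and for j ≤ i, b R_j u implies a_j(b) R_j s[u/x] | for j ≤ i, b ∼_j q implies a_j(b) ∼_j p(q) |
| μ | v = fold u, and h(a) Rᵢ u | h(a) ∼ᵢ h(p) |
| ▶ | v = next u, and a R_{i−1} u if i > 1 | p = next q, and a ∼_{i−1} q if i > 1 |
| ■ | v = box σ.u, and a_j R_j uσ for all j | a_j ∼_j p for all j |

As in [1], the recursion is lexicographic on the nesting depth of ■, then on i, then on the size of the type with each ▶B counted as a leaf. Unfolding μα.B does not raise the depth, because α is under no ■. It lowers the size, because α is always under a ▶.

Two slips in [1] are corrected here. First, its box depth takes a minimum at binary type formers, where a maximum is needed. Second, its ■ clause asks for a value box u with empty substitution. Read literally, this leaves the value box [x←zero].x related to nothing. Our clause is the reading that the proof in [1] uses.

By Theorem 2, every closed t has a value v, and ⟦v⟧ = ⟦t⟧. If p = ⟦t⟧, the terms in the middle column therefore denote the corresponding global elements in the right column, which are thus definable. Comparing the columns along the recursion gives

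a Rᵢ t if and only if a ∼ᵢ ⟦t⟧.

It remains to prove ⟦t⟧ᵢ ∼ᵢ ⟦t⟧. We need two properties of ∼, the counterparts of properties of R proved in [1].

**(a)** *If a ∼_{i+1} p, then the restriction of a is ∼ᵢ-related to p.*

This is immediate for base types, → and ■. For ×, +, μ and ▶ it follows from the induction hypothesis along the same recursion.

**(b)** *Let A be constant and g ∈ G⟦A⟧. If gᵢ ∼ᵢ p for one i, then this holds for all i.*

Use induction on A. At base types and ■ the condition does not depend on i. At ×, + and μ, apply the induction hypothesis to the components, recalling that a constant μα.B unfolds to B.

At a function type, let b ∼_j q for any j, and let e be the global element with e_j = b. The induction hypothesis gives eᵢ ∼ᵢ q, so g(e)ᵢ ∼ᵢ p(q). Applying it again gives g(e)_j ∼_j p(q), as required.

**Proposition 5.** *If Γ ⊢ t : A and γ ∼ᵢ δ componentwise, then ⟦t⟧ᵢ(γ) ∼ᵢ ⟦t⟧(δ).*

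*Proof.* The element ⟦t⟧(δ) is definable by (S1). Use induction on t, for all i at once.

The cases of variables, zero, succ, unit, pairs, projections, injections, case, fold and unfold are read directly from the right column. The case of abort is vacuous. Application and unbox use their clauses with j = i. For λ, restrict γ to stage j ≤ i by (a) and apply the induction hypothesis to the body. The cases of next and ⊛ are trivial for i = 1. For i > 1 they follow from (a) and from the function clause at i−1, respectively.

Now consider σ.s. The elements ⟦t_l⟧ᵢ(γ) extend to global elements. By the induction hypothesis and (b), these are related to ⟦t_l⟧(δ) at every stage. Put g = ⟦σ.s⟧ᵢ(γ) and p = ⟦σ.s⟧(δ). The induction hypothesis for s gives

g_j ∼_j p for all j.

For box, this is the required statement. For prev, write g = next e and p = next q; taking j = i+1 gives eᵢ ∼ᵢ q. For box⁺, we get g = in_d e and p = in_d q, with e_j ∼_j q for all j. This is the required statement at ■B₁+■B₂. ∎

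Taking Γ empty gives ⟦t⟧ᵢ Rᵢ t. This completes the proof of all parts of Theorem 1.

## Appendix A. The interpretation of types exists

In [1] the interpretation of types is taken from Birkedal, Møgelberg, Schwinghammer and Støvring [10]. The arguments above apply to any interpretation with the properties listed in §2. For completeness we construct one by the usual fixed-point iteration.

Write X =ₙ Y if the first n stages of X and Y, and the restrictions between those stages, are equal. The relation =₀ always holds. Let ρ assign objects to type variables. By structural induction on an open type A, we define ⟦A⟧ρ and prove the following for n ≥ 1.

> (∗) Suppose ρ(α) =_{n−1} ρ′(α) for all α, and ρ(α) =ₙ ρ′(α) for all α that occur free in A outside every ▶. Then ⟦A⟧ρ =ₙ ⟦A⟧ρ′.

Variables are interpreted by ρ, and all type formers except μ as in §2. Property (∗) holds in these cases because ×, + and ⇒ preserve =ₙ, the functor ▶ turns =_{n−1} into =ₙ, and ■ is applied only to closed types.

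For μα.A, put F_ρ(X) = ⟦A⟧ρ[α↦X]. Since α is guarded, (∗) shows that X =ₙ Y implies F_ρ(X) =_{n+1} F_ρ(Y). Hence F_ρⁿ(1) =ₙ F_ρⁿ⁺¹(1) for all n. So there is a unique X with X =ₙ F_ρⁿ(1) for all n, and it satisfies F_ρ(X) = X. Define ⟦μα.A⟧ρ = X. For ρ and ρ′ as in (∗), induction on k gives F_ρᵏ(1) =ₙ F_ρ′ᵏ(1). Taking k = n proves (∗) for μα.A.

Finally, ⟦A[B/α]⟧ρ = ⟦A⟧ρ[α↦⟦B⟧] for closed B, by induction on A. Thus ⟦μα.A⟧ = ⟦A[μα.A/α]⟧, and h can be taken to be the identity.
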